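# Space-filling and nearly orthogonal low-energy excitations in the one-dimensional Ising spin glass with power-law interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rigorous results are given for the large-scale excitations of the Ising spin-glass ring of $L$ spins with Gaussian couplings decaying as $r^{-\sigma}$. For all $1/2<\sigma<1$, with overwhelming probability, every excitation that reverses a finite fraction of the spins and costs less than $cL^{2-2\sigma}$ has surface dimension $d_s=d$. This energy threshold is optimal up to the constant, and is the square of the energy scale of the droplet picture. For $1/2<\sigma<2/3$ we also prove that a perturbation of order unity produces, with probability bounded away from zero, a space-filling excitation nearly orthogonal to the ground state.

## I. Introduction

Three scenarios compete to describe the ordered phase of a spin glass. They are distinguished by two exponents of the excitations that reverse a finite fraction of the spins. Such an excitation is found below a fixed energy with probability $L^{-\theta'}$, and its surface has size $L^{d_s}$. Replica symmetry breaking (RSB) [1] gives $\theta'=0$ and $d_s=d$. The droplet picture [2] gives $\theta'=\theta>0$ and $d_s<d$. The trivial-nontrivial (TNT) picture [3,4] gives $\theta'=0$ and $d_s<d$.

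Katzgraber and Young [5] tested these scenarios in the power-law chain [6], where $d=1$ and the droplet picture predicts $\theta=1-\sigma$. From simulations at $\sigma=0.75$ they obtained $0\le d-d_s\lesssim0.05$, which does not separate RSB from TNT. Further numerical estimates of $d_s$ appear in Refs. [7,8]. It has also been argued that RSB features in related chains are finite-size effects [9].

Rigorous progress is recent. Building on Aronow and Lopatto [10], Franz [11] proved spin-glass order for $1/2<\sigma<1$, and showed that the overlap in a window follows the global overlap. Franz, Parisi and Ricci-Tersenghi [12] proved that $q^2$ has variance of order $T$ at low temperature. These results imply that some pairs of low-lying states differ on a finite fraction of the links. However, they concern equilibrium averages. They do not exclude fractal droplets of energy $L^\theta$, and they do not show that low-lying states with $|q|\le1/2$, the ones measured in Ref. [5], exist.

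Here we address both points. Theorem 1 gives $d_s=d$ for all large excitations up to the optimal energy $L^{2\theta}$, throughout $1/2<\sigma<1$. Theorem 2 gives $\theta'=0$ at arbitrarily small overlap for $\sigma<2/3$. In mean-field models the analogous fact, that zero lies in the support of the Parisi measure, is due to Auffinger and Chen [13].

Section II defines the model and lists the tools. Section III treats the ground state. Section IV proves the finite-temperature estimates that it uses, and Sec. V concludes.

## II. Model and Analytical Method

The spins $s_i=\pm1$ lie on a ring of $L$ sites. For a pair $e=\{i,j\}$ write $s_e=s_is_j$. The Hamiltonian is $-H$, where
$$H(s)=\sum_eJ_es_e .$$
The $J_e$ are independent centered Gaussians of variance $v_e=r_e^{-2\sigma}$. The distance $r_e$ is either the arc length $d_e$ or the chord $(L/\pi)\sin(\pi d_e/L)$ used in Ref. [5]. Both theorems hold for both choices. The normalization of Ref. [5] changes the energy unit by a bounded factor. Put
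$$\theta=1-\sigma,\qquad \alpha=2\sigma-1 .$$
The positive constants $c,C$ may change from line to line, and never depend on $L$ or the temperature.

For two configurations define
$$q=\frac1L\sum_is_is_i',\qquad q_B=\frac1{|B|}\sum_{i\in B}s_is_i',\qquad q_l=\frac{\sum_ev_es_es_e'}{\sum_ev_e}.$$
A window $B$ is an interval of the ring, and $Q_j$ is the average of $q_B^2$ over the windows of $j$ sites. Counting broken bonds gives $1-q_l\le2(1-|q|)$. Also, $1-q_l$ is at least $c$ times the fraction of nearest-neighbor pairs with $s_e\ne s_e'$.

Let $M(H)=\max H$, let $\pm s^0$ be the ground state, and let $\mathcal E(s)=M(H)-H(s)$ be the excitation energy. Overlaps of a single configuration are taken with $s^0$. The perturbed ground state $s^\epsilon$ of Refs. [4,5] minimizes $\mathcal E-\epsilon(1-q_l)$. Its exponents are defined by
$$[1-q_l]_{\rm av}\sim L^{-\mu_l},\qquad [1-q_l]'_{\rm av}\sim L^{-(d-d_s)},\qquad P_L\sim L^{-(\theta'+d-d_s)} . \tag{1}$$
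The prime denotes conditioning on $|q|\le1/2$, and $P_L$ is the probability of that event.

We also use general Gaussian Hamiltonians $H=\sum_ab_ag_aX_a(s)$. Here each $X_a$ is a product of spins and the $g_a$ are independent standard Gaussians. The function $F=\beta^{-1}\log\sum_se^{\beta H(s)}$ satisfies $0\le F-M\le(L/\beta)\log2$. Brackets denote Gibbs averages over independent replicas. We need three known facts.

*Concavity* (Pei; see Lemma 6 of Ref. [11]). The function $\mathbb EF$ is concave in the variances $b_a^2$. Its derivatives are $\chi_a/2$, where $\chi_a=\beta\,\mathbb E\langle1-X_a(s)X_a(s')\rangle$.

*Locking* (Ref. [11], Eq. (14)). In a translation-invariant pair model with $v_e\ge d_e^{-2\sigma}/2$, for $|B|=j$,
$$\beta\,\mathbb E\langle(q_B-q)^2\rangle=\beta\,\mathbb E\langle Q_j-q^2\rangle\le Cj^{-\theta}. \tag{2}$$
Taking $j=1$ gives $\chi:=\beta\,\mathbb E\langle1-q^2\rangle\le C$. The triangle inequality through a uniformly chosen third site then gives $\chi_e\le2\chi$ for every pair. Section IV proves both facts in the generality used here.

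*Nonconcentration* (Ref. [12], Theorem 1). For the arc distance and all large $\beta$ and $L$, the variance of $q^2$ under $\mathbb E\langle\cdot\rangle$ is at least $c/\beta$. Hence
$$\beta\,\mathbb E\langle(1-q^2)^2\rangle\ge c . \tag{3}$$
This is used only for Theorem 1.

**Lemma 1.** For two amplitude vectors $b,b'$ and the same $g$, the variable $M(b')-M(b)$ is sub-Gaussian about its mean, with variance parameter $|b'-b|^2$.

*Proof.* Along the segment from $b$ to $b'$,
$$F(b')-F(b)=\int_0^1\Big\langle\sum_a(b_a'-b_a)g_aX_a(s)\Big\rangle_t\,dt .$$
Given $s$, the density of $g$ is proportional to $\exp(-|g|^2/2+\beta H(s)-\beta F)$. This is more log-concave than a standard Gaussian, so the sum is conditionally sub-Gaussian with the stated parameter. By gauge symmetry its conditional mean does not depend on $s$. Apply Jensen's inequality and let $\beta\to\infty$. ∎

## III. Results at Zero Temperature

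**Theorem 1.** Let $1/2<\sigma<1$ and $q_*<1$. There are $c,C>0$ such that, for large $L$ and with probability at least $1-\exp(-cL^{2\theta})$, every configuration with $|q|\le q_*$ and $\mathcal E\le cL^{2\theta}$ satisfies
$$1-q_l\ge(\log L)^{-C}.$$

The threshold is optimal. Reversing half of the ring gives $|q|\le1/L$ and $1-q_l\asymp L^{-\alpha}$. Its mean energy is at most $CL^{2\theta}$, because integration by parts gives $\mathbb E[J_es^0_e]=\lim_{\beta\to\infty}v_e\chi_e\le Cv_e$.

Since $\mathcal E(s^\epsilon)\le2\epsilon$, Theorem 1 implies
$$[1-q_l]'_{\rm av}\ge(\log L)^{-C}\big(1-e^{-cL^{2\theta}}/P_L\big). \tag{4}$$
The scaling forms (1) are therefore possible only with $d_s=d$.

**Theorem 2.** Let $1/2<\sigma<2/3$, $q_*>0$ and $\epsilon_0>0$. There is $c>0$ such that, for all large $L$ and all $0<\epsilon\le\epsilon_0$,
$$\mathbb P\big(|q(s^\epsilon)|\le q_*\ \text{ and }\ 1-q_l(s^\epsilon)\ge c\big)\ge c\,\epsilon .$$

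In this range all three quantities in Eq. (1) stay bounded away from zero at fixed $\epsilon$. Thus $\mu_l=\theta'=d-d_s=0$, with no scaling assumption.

### A. The surface of large excitations

We first show that a low-energy excitation cannot closely follow a prescribed pattern of reversed blocks. Fix a configuration $\tau$ and weights $0\le u_e\le d_e^{-2\sigma}$ supported on pairs with $\tau_e=-1$. Set
$$U=\sum_eu_e,\qquad D(s,s')=U^{-1}\sum_eu_e(1-s_es_e').$$

**Lemma 2.** There are $j_0,b,c>0$, depending only on $\sigma$, with the following property. Suppose that $D$ is a convex combination of terms $1-q_Bq_{B'}$ with windows of at least $j_0$ sites, and that $U\ge c_0L^{2\theta}$. Then, for $L\ge L_0(c_0)$,
$$\mathbb P\big(\exists s:\ \mathcal E(s)\le cU,\ D(s^0,\tau s)\le b\big)\le e^{-cU}.$$

*Proof.* Take $\beta=L$, and consider first the arc distance. We have
$$1-q_Bq_{B'}=1-\tfrac12(q_B^2+q_{B'}^2)+\tfrac12(q_B-q_{B'})^2 \tag{5}$$
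and $|q_Bq_{B'}-q^2|\le|q_B-q|+|q_{B'}-q|$. For $j_0$ large, Eqs. (2) and (3) therefore give
$$\beta\,\mathbb E\langle D\rangle\le C,\qquad\beta\,\mathbb E\langle D^2\rangle\ge c . \tag{6}$$

Split $H=H_0+G$ into independent parts, where $G$ has variances $u_e$. Since $G(\tau s)=-G(s)$, the event in the lemma implies $M_2\ge2M(H)-cU$, where
$$M_2=\max_{D(s,s')\le b}\big[H_0(s)+H_0(\tau s')+G(s)-G(s')\big].$$
Write $G(s)=\sqrt U\,g\cdot x(s)$, with unit vectors $x(s)=(\sqrt{u_e/U}\,s_e)_e$. Let $G_2(s)=\sqrt{U/2}\;g'\cdot x(s)^{\otimes2}$, with $g'$ an independent standard Gaussian array. We show that $G_2$ can replace $G$ on close pairs, although it yields a smaller maximum.

Let $(x,x')$ and $(y,y')$ be the vectors of two allowed pairs. Their differences $\delta=x-x'$ and $\delta'=y-y'$ have length at most $\kappa=\sqrt{2b}$. Let $m,m'$ be their midpoints. From $x^{\otimes2}-x'^{\otimes2}=m\otimes\delta+\delta\otimes m$ we get
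$$N:=\tfrac1{\sqrt2}\big\|x^{\otimes2}-x'^{\otimes2}-y^{\otimes2}+y'^{\otimes2}\big\|\ge|m|\,|\delta-\delta'|-\sqrt2\,\kappa\,|m-m'| .$$
Here $|m|\ge1-\kappa$ and $|m-m'|\le|x-y|+|\delta-\delta'|/2$. For $\kappa\le1/4$ it follows that
$$|\delta-\delta'|^2\le(1+C\kappa)N^2+C\kappa|x-y|^2 .$$

Apply the Sudakov–Fernique inequality at fixed $H_0$, and then drop the constraint on the pair. The law of $G_2$ is symmetric and gauge invariant, so
$$\mathbb E[M_2\mid H_0]\le2\,\mathbb E[M(H_1)\mid H_0],\qquad H_1=H_0+\sqrt{1+C\kappa}\;G_2+\sqrt{C\kappa}\;G',$$
where $G'$ is an independent copy of $G$. The covariances of $G$ and $G_2$ are $U(1-D)$ and $U(1-D)^2/2$. Concavity and Eq. (6) give, for small $b$,
$$\mathbb EM(H_1)-\mathbb EM(H)\le\log2+\tfrac12U\beta\,\mathbb E\langle2C\kappa D-D^2/2\rangle\le-cU . \tag{7}$$

Now $M_2-2M(H)$ is at most the sum of
$$M_2-\mathbb E[M_2|H_0],\qquad2\,\mathbb E[M(H_1)-M(H)|H_0],\qquad2\big(\mathbb E[M(H)|H_0]-M(H)\big).$$
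Each term is sub-Gaussian with parameter $CU$. For the outer terms this is Gaussian concentration in $G$, and for the middle one it is Lemma 1. Together with Eq. (7), this proves the lemma for the arc distance.

For the chord distance only Eq. (7) needs checking. Bound $\mathbb EF(H_1)$ by the tangent plane at the arc model. Then bound $\mathbb EF$ of the arc model by the tangent plane at the chord model. This gives Eq. (7), with arc averages, up to the error
$$\tfrac12\sum_e(v_e^{\rm ch}-v_e^{\rm arc})(\chi_e^{\rm arc}-\chi_e^{\rm ch}).$$
We show that the error is $o(L^{2\theta})$.

The first factor is $L^{-2\sigma}$ times a continuous function of $d_e/L\in[0,1/2]$, and the second is bounded. So we may approximate the first by a constant on each pair of arcs of a fixed fine partition. By Eqs. (2) and (5), the average of $\chi_e$ over such a pair is $\chi+o(1)$. It remains to show that $\chi^{\rm arc}-\chi^{\rm ch}\to0$. By Eq. (2), it suffices to compare $\beta\,\mathbb E\langle1-Q_j\rangle$ at fixed $j$.

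This quantity is $4f'(0)$, where $f(t)$ is $\mathbb EF/L$ after adding $tLQ_j/2$ to the covariance, with $|t|\le j^{-\alpha}/2$. The function $f$ has bounded derivative, is concave in $t$, and is convex in $(j^{-\alpha}+t)^{1/2}$. Hence $|f''|\le Cj^\alpha$. The functions $f$ of the two models differ by $O(L^{-\alpha})$, so their derivatives at zero differ by $o(1)$. ∎

*Proof of Theorem 1.* Cutting the ring at the points $\lfloor iL/2^m\rfloor$ gives nested partitions into blocks of size about $L/2^m$. Choose such sizes with $\ell_0=L$ and $\ell_k^\sigma\le\ell_{k+1}<2\ell_k^\sigma$. Stop at the first $\ell_k$ below $(\log L)^{C_1}$. There are at most $C\log\log L$ steps, with $C$ independent of $C_1\ge1$.

Let $b_k=\frac12(1-q_*)A^{-k}$, where $A$ is a large constant. Then $b_k\ge(\log L)^{-C_2}$, and we fix $C_1>C_2/\theta$.

For a configuration $s$, let $y_k$ be the fraction of sites where $s_is_i^0$ differs from its majority value in the level-$k$ block. If $|q|\le q_*$, then $y_0\ge b_0$. Suppose that $y_k\ge b_k$ but $y_{k+1}<b_{k+1}$.

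Let $\tau$ be the majority pattern at level $k+1$. Put $u_e=(2\ell_k)^{-2\sigma}$ when $e$ lies inside a level-$k$ block and $\tau_e=-1$, and $u_e=0$ otherwise. At least $(y_k-y_{k+1})L\ge b_kL/2$ sites carry the minority value of $\tau$ in their level-$k$ block. Therefore
$$U\ge c\,\ell_k^{-\alpha}b_kL,\qquad D(s^0,\tau s)\le C\ell_k^{-\alpha}y_{k+1}L/U\le C/A . \tag{8}$$
Choose $A$ so that $C/A\le b$. The lower bound on $U$ is at least $c_0L^{2\theta}$: this is immediate for $k=0$, and for $k\ge1$ it follows from $\ell_k\le2L^\sigma$. So Lemma 2 applies to every pattern $\tau$ that satisfies this lower bound.

There are at most $2^{L\ell_k^{-\sigma}}$ patterns. The exponent is $o(\ell_k^{-\alpha}b_kL)$, since $\ell_k^\theta b_k\to\infty$. A union bound over $\tau$ and $k$ shows that, outside probability $\exp(-cL^{2\theta})$, no configuration with $\mathcal E\le cL^{2\theta}$ has such a step.

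Hence $y_k\ge b_k$ at the last level. Each block on which $s_is_i^0$ is not constant contains a broken nearest-neighbor bond. Thus $1-q_l\ge cb_k/\ell_k\ge(\log L)^{-C}$. ∎

### B. Nearly orthogonal excitations

Theorem 2 rests on the following statement, proved in Sec. IV.

**Proposition 3.** Let $1/2<\sigma<2/3$. For every $\gamma>0$ there is $\Lambda>0$ such that, for all large $L$,
$$\mathbb E\min_s\big[\mathcal E(s)+\Lambda q(s)^2\big]\le\gamma\Lambda .$$

*Proof of Theorem 2.* Assume $q_*\le1/2$ and take $\gamma=q_*^2/16$. Let $s^1$ be the minimizer and let $\rho=q(s^1,s^0)$. Then $\mathcal E(s^1)\le\Lambda(1-\rho^2)$, and $|\rho|\le q_*/2$ with probability at least $3/4$.

Let $R(s)=L^{-2}\sum_eJ_es_e/v_e$ and $W=M(H+R)-M(H)$. Adding $R$ raises each variance by at most $3/L^2$, so concavity gives $\mathbb EW\le C$. By Lemma 1, $W$ has bounded variance. The event
$$\mathcal G=\{|\rho|\le q_*/2,\ W\le C\}$$
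therefore has probability at least $1/2$. On this event $R(s^0)$ and $R(s^1)$ are at most $C+\Lambda$.

We now shift the couplings so that $s^0$ and $s^1$ become almost degenerate. Fix $0<\delta\le\epsilon_0$. Let $\mu\in[0,\Lambda]$ be the largest multiple of $\delta$ for which $g:=\mathcal E(s^1)-\mu(1-\rho^2)$ is positive. Then $g\le\delta$. Write $u=q(\cdot,s^0)$ and $u'=q(\cdot,s^1)$, and define
$$H'=H-\mu u^2+t(u^2+u'^2),\qquad t=4\Lambda+2t',\quad t'=8\epsilon_0/q_* .$$
Up to a constant, $H'$ is a pair Hamiltonian. Call its couplings $\mathcal T(J)$.

Put $\Delta=1-\max(|u|,|u'|)$. The inequalities $|u\pm u'|\le1\pm\rho$ give $1+\rho^2-u^2-u'^2\ge\Delta/2$. The quantity $\mathcal E-\mu(1-u^2)$ is at least $-2\Lambda(1-|u|)$. By minimality of $s^1$, it is also at least $g-2\Lambda(1-|u'|)$. Hence
$$H'(s^0)-H'(s)\ge\begin{cases}t'\Delta,&|u|\ge|u'|,\\ g+t'\Delta,&|u|<|u'|,\end{cases} \tag{9}$$
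and $H'(s^0)-H'(s^1)=g$.

So $\pm s^0$ is the ground state of $H'$, and $\pm s^1$ is its best state with $|u|\le3/4$. Both can be recovered from $\mathcal T(J)$. The piecewise translation $\mathcal T$ is thus at most $(\Lambda/\delta+1)$-to-one on $\mathcal G$. It multiplies the Gaussian density by at least
$$\exp\big[-2(t-\mu)R(s^0)-2tR(s^1)-Ct^2L^{-2\theta}\big]\ge c .$$
Consequently
$$\mathbb P(\mathcal T\mathcal G')\ge c\,\delta\,\mathbb P(\mathcal G')\qquad\text{for every event }\mathcal G'\subset\mathcal G. \tag{10}$$

First let $\mathcal G'$ be the part of $\mathcal G$ where $Q_j(s^0,s^1)\ge3/4$, and take $\delta=1/\beta=L^{-3}$. By Eq. (9), both $s^0$ and $s^1$ have Gibbs weight at least $c$ on $\mathcal T\mathcal G'$. Their overlaps satisfy $Q_j-q^2\ge1/2$. Equations (2) and (10) then give $\mathbb P(\mathcal G')\le Cj^{-\theta}$, which is at most $1/4$ for a fixed large $j$. On the rest of $\mathcal G$ a fraction $c/j$ of the nearest-neighbor bonds is broken. There $1-q_l(s^1)\ge b_0$, for a constant $b_0\in(0,1]$.

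Now apply Eq. (10) to this remaining event, with $\delta=\epsilon b_0/2$. Its image has probability at least $c\epsilon$. On the image, the function $\mathcal E-\epsilon(1-q_l)$ of the new couplings is at most $-\epsilon b_0/2$ at $s^1$. Its minimizer $s^\epsilon$ therefore has $1-q_l\ge b_0/2$.

In the first case of Eq. (9) the function is at least $(t'-2\epsilon)\Delta\ge0$. So $s^\epsilon$ falls in the second case, with $t'\Delta\le2\epsilon$. It follows that $|q(s^\epsilon)|\le|\rho|+\Delta\le q_*$. ∎

## IV. Results at Finite Temperature

We replace long-range couplings by a hierarchy of random fields, following Guerra [14]. If overlaps stayed away from zero, cutting the ring into arcs of length $r$ in this way would change the free energy per spin by at least $cr^{-\sigma}$. A variance estimate will show that the change is smaller than this.

The optimized interpolation and the Brascamp–Lieb bound on averages over levels come from Refs. [10,11]. Lemmas 4, 7 and 8 extend arguments of Ref. [11] to many levels. The new steps are the vanishing error term in Lemma 6 and its use at two scales.

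### A. Hierarchical fields

Let $\omega=\beta/n$ and $x_k=k\omega$, with $n$ so large that $\omega\beta L$ is small. A *path* is a nonnegative nondecreasing function on $[0,\beta)$ that is constant on each cell $[x_k,x_{k+1})$. Give site $i$ a path $z_i$ with values $z_{i,k}$, put $z_{i,-1}=0$, and let
$$h_i=\sum_{k=0}^{n-1}(z_{i,k}-z_{i,k-1})^{1/2}g_{i,k}.$$
Let $F_{n-1}$ be the function $F$ of $H+h\cdot s$, and set $F_{k-1}=x_k^{-1}\log\mathbb E_{g_k}e^{x_kF_k}$. By Hölder's inequality, each $F_k$ is convex in the couplings and the accumulated field. If $H$ has covariance $L\xi(s,s')$, define
$$\Psi(\xi,z)=\frac{\mathbb EF_0}L-\frac\beta2\Big[\xi(s,s)+\frac1L\sum_iz_{i,n-1}\Big].$$
An additive constant in $\xi$, of either sign, only shifts $\Psi$.

We sample as follows. Draw the couplings and $g_0$ from their Gaussian law, then each $g_k$ with relative density $e^{x_k(F_k-F_{k-1})}$, and finally $s$ from the Gibbs measure. Relative to the Gaussian law, the joint density is
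$$\exp\Big[\beta(H(s)+h\cdot s)-\omega\sum_kF_k\Big]. \tag{11}$$
For $x$ in cell $k$, let $\mathcal F_x$ be generated by the couplings and $g_0,\dots,g_k$. Let $\mathbb E_x$ average over two samples that share $\mathcal F_x$ and continue independently. Gaussian integration by parts gives the standard formula
$$d\Psi=-\frac12\int_0^\beta\mathbb E_x\Big[d\xi(s,s')+\frac1L\sum_is_is_i'\,dz_i(x)\Big]dx . \tag{12}$$

Write $m_x=\mathbb E[s|\mathcal F_x]=\nabla_hF_k$, $\mathsf C_x={\rm Cov}(s|\mathcal F_x)$ and $\mathsf H_x=\nabla_h^2F_k$. Differentiating the recursion expresses $\mathsf H_x$ as the sum of the conditional covariances of the later martingale increments, with weights between $x_{k+1}$ and $\beta$. Hence
$$x\,\mathsf C_x\le\mathsf H_x\le\beta\,\mathsf C_x. \tag{13}$$
The function $\Gamma(x)=\mathbb E_xq=\mathbb E|m_x|^2/L$ is a path with values in $[0,1]$. We extend such paths by $1$ beyond $\beta$, and write $\|\cdot\|$ for the norm of $L^2(0,\infty)$.

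**Lemma 4.** $\Psi$ is jointly concave in the coupling variances and the paths.

*Proof.* Vary all amplitudes in a direction $(d_a)$, and let $Z=\sum_ad_ag_aX_a(s)$. The second derivative of $\mathbb EF_0$ is $\frac12\int\mathbb E_x(Z-Z')^2dx$.

Condition on the spins $s,s'$ of a pair that splits in cell $k$. The negative log density of the Gaussian variables is then a standard quadratic, plus a linear term, plus the convex function
$$\omega\sum_{l<k}F_l+(x_k+2\omega)F_k+\omega\sum_{l>k}(F_l+F_l').$$
Multiply each $g_a$ by $X_a(s)X_a(s')$ and exchange the two branches. This preserves the density and reverses $Z-Z'$, so $Z-Z'$ has conditional mean zero.

The Brascamp–Lieb inequality [15] bounds its second moment by its squared gradient. A shared variable contributes $2d_a^2(1-X_a(s)X_a(s'))$, and an unshared one contributes $2d_a^2$. By Eq. (12), the second derivative is therefore at most $2\sum_ad_a^2\,\partial\mathbb EF_0/\partial(b_a^2)$. By the chain rule this is concavity in the variances, which extends to the boundary by continuity. ∎

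Given weights $\lambda_B\ge0$ on windows, set
$$\zeta=\frac1{2L}\sum_B\lambda_B|B|q_B^2,\qquad t_i=\sum_{B\ni i}\lambda_B,\qquad\bar t=\frac1L\sum_it_i .$$
For example, $\zeta=\lambda Q_j/2$ has $t_i=\lambda$. Its pair variances are at most $\lambda/j$ and vanish for $d_e\ge j$. Whenever $\xi-\zeta$ has nonnegative pair variances, define
$$\Phi_\zeta(p)=\Psi\big(\xi-\zeta,(y+t_ip)_i\big)+\frac{\bar t}4\int_0^\beta p^2,\qquad V_B(p)=\int_0^\beta\mathbb E_x(q_B-p(x))^2dx .$$
The background path $y$ is zero except in Lemma 7.

By Eq. (12), $\partial\Phi/\partial\lambda_B=|B|V_B/4L\ge0$. This gives Guerra's bound, and Lemma 4 gives two tangent bounds:
$$\Phi_\zeta(p)\ge\Psi(\xi,y), \tag{14}$$
$$\Phi_\zeta(p)\le\Phi_{\zeta'}(p')+\frac1{4L}\sum_B\lambda_B|B|\,V_B(p), \tag{15}$$
$$\Phi_\zeta(p')\le\Phi_\zeta(p)+\frac{\bar t}4\big(\|p'-\Gamma_t\|^2-\|p-\Gamma_t\|^2\big). \tag{16}$$
In Eq. (15), $V_B$ is computed in the system $(\zeta',p')$. In Eq. (16), $\Gamma_t(x)=\sum_it_i\mathbb Em_{x,i}^2/(L\bar t)$ is computed in the system $(\zeta,p)$.

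Call a translation-invariant system with path $z$ *$\lambda$-stable* if, for every path $z'$,
$$\Psi(z')\ge\Psi(z)-\frac12\int_0^\beta\Gamma\,(z'-z)-\frac1{4\lambda}\int_0^\beta(z'-z)^2 .$$
For $\zeta=\lambda Q_j/2$, minimize $\Phi_\zeta$ over all $p$ such that $y+\lambda p$ is a path. Equation (16) forces $p=\Gamma$, and minimality then says that the system is $\lambda$-stable. Likewise, if $\hat p$ is a path with values in $[0,1]$, a minimizer of $\Phi_\zeta(p)+\lambda\|p-\hat p\|^2/4$ satisfies $p=(\Gamma+\hat p)/2$ and is $\lambda/2$-stable.

### B. Overlap fluctuations in a stable system

**Lemma 5.** A $\lambda$-stable system with $\lambda\le1$ has $\mathbb E\,{\rm Tr}\,\mathsf H_x^2\le2L/\lambda$ for every $x$.

*Proof.* If $z_k=z_{k+1}$ then $F_k=F_{k+1}$. So we may assume that $z_k$ alone can be raised by a small $u>0$. This moves variance $u$ from step $k+1$ to step $k$, and changes $F_k$ by
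$$-\tfrac u2(\nabla\!\cdot m+x_{k+1}|m|^2)+o(u).$$
For $k=n-1$ this holds up to a constant, since $\nabla\!\cdot m+\beta|m|^2=\beta L$. The expansions are uniform because all field derivatives are bounded.

Integrating out the added part of step $k$ leaves $F_k-u\omega|m|^2/2+o(u)$. The density of the earlier variables thus changes by a factor $1+O(u\omega\beta L)$. The added part displaces the field with variance $u$ and mean $ux_km$, to first order. Therefore
$$L\frac{d\Gamma(x_k)}{du}=\mathbb E\big[{\rm Tr}\,\mathsf H^2-2\omega\,m\cdot\mathsf Hm\big]+O(\omega\beta L^2)=\mathbb E\,{\rm Tr}\,\mathsf H^2+O(\omega\beta L^2).$$
Stability and Eq. (12) give $d\Gamma(x_k)/du\le1/\lambda$. ∎

**Lemma 6.** Consider a $\lambda$-stable system with $\lambda\le1$. Let $\kappa\ge1/(\lambda|B|)$ and $A\ge1$, and let $p:(0,\infty)\to[0,1]$ be nondecreasing. Then
$$V_B(p)\le C\Big[\|\Gamma-p\|^2+(A\sqrt\kappa)^{1/2}\|\Gamma-p\|+\sqrt\kappa/A+\sqrt\kappa\,e(\kappa)\Big]. \tag{17}$$
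Here $C$ is absolute. The function $e$ depends only on $p$ and $A$, is at most $CA$, and tends to zero as $\kappa\to0$. In particular,
$$V_B(\Gamma)\le C(\lambda|B|)^{-1/2}. \tag{18}$$

*Proof.* Let $j=|B|$ and restrict vectors and matrices to $B$. Write $(a,b)=j^{-1}\sum_{i\in B}a_ib_i$ and $|a|_B^2=(a,a)$. Put $m_x=s$ for $x\ge\beta$. Define
$$Y_x=(s,m_x)-\tfrac12|m_x|_B^2,\qquad S(x)^2={\rm Var}\,Y_x,\qquad c_x^2=j^{-2}{\rm Tr}\,\mathsf C_x^2 .$$
Then $\mathbb EY_x=\Gamma(x)/2$. Since $q_B=Y_x+Y_x'+(s-m_x,s'-m_x)$,
$$V_B(p)\le\|\Gamma-p\|^2+C\int\big(S(x)^2+\mathbb Ec_x^2\big)dx .$$
Lemma 5, translation invariance and Eq. (13) give
$$\mathbb Ec_x^2\le2\kappa/x^2,\qquad j^{-2}\,\mathbb E\,{\rm Tr}(\mathsf H_x\mathsf C_x)\le2\kappa/x .$$

*Averages over levels.* Let $\bar Y_I$ be the average of $Y_x$ over an interval $I$. By gauge symmetry its mean given $s$ does not depend on $s$. Given $s$, the potential in Eq. (11) contains $\omega\sum_kF_k$. For $x$ in cell $k$, the gradient of $Y_x$ is the full Hessian of $F_k$, in couplings and fields, applied to the field direction $a_x=j^{-1}(s-m_x)1_B$. The Brascamp–Lieb inequality, with Cauchy–Schwarz for each Hessian, gives
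$${\rm Var}\,\bar Y_I\le|I|^{-2}\int_I\mathbb E[a_x\cdot\mathsf H_xa_x]\,dx\le\frac{2\kappa}{|I|\inf I}. \tag{19}$$
Levels beyond $\beta$ contribute nothing here.

For $x<x'$, let $\delta=m_{x'}-m_x$. Then
$$Y_{x'}-Y_x=\tfrac12|\delta|_B^2+N,\qquad N=(s-m_{x'},\delta). \tag{20}$$
Given $\mathcal F_{x'}$, the variable $N$ has mean zero and variance at most $c_{x'}|\delta|_B^2$. Thus $|\delta|_B^2=2\,\mathbb E[Y_{x'}-Y_x|\mathcal F_{x'}]$, and Cauchy–Schwarz gives
$$\mathbb EN^2\le C\frac{\sqrt\kappa}{x'}\big[\Gamma(x')-\Gamma(x)+S(x)+S(x')\big]. \tag{21}$$

*Low levels.* Let $\eta=A\sqrt\kappa$. We have $|Y_{x'}-Y_x|\le2|\delta|_B$ and $\mathbb E|\delta|_B^2=\Gamma(x')-\Gamma(x)$. The law of total covariance gives $\mathbb Ec_x^2\le2\mathbb Ec_{x'}^2+2[\Gamma(x')-\Gamma(x)]$. Average over $x'\in[\eta,2\eta]$ and use Eq. (19):
$$\int_0^\eta(S^2+\mathbb Ec_x^2)\,dx\le C\Big[\frac\kappa\eta+\sqrt\eta\,\|\Gamma-p\|+\eta\big(p(2\eta)-p(0^+)\big)\Big].$$
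These terms have the form required in Eq. (17).

*High levels.* Let $x\ge\eta$ and $0<h\le x/2$. By Eq. (20), $Y_x$ lies between $\bar Y_{[x-h,x]}$ and $\bar Y_{[x,x+h]}$, up to averages of $|N|$. Let $\mathcal M$ be the Hardy–Littlewood maximal operator and let $\Delta_h=p(x+h)-p(x-h)$. The means of the two averages differ by at most $\Delta_h+\mathcal M(\Gamma-p)(x)$. Equations (19) and (21) and Young's inequality give, for any $\nu>0$,
$$S^2\le C_\nu\Big[\Delta_h^2+\frac\kappa{hx}+\mathcal M(\Gamma-p)^2\Big]+\nu(\mathcal MS)^2 .$$
Also $S\le1$ and $c_x\le1$, and both vanish beyond $\beta$. Since $\mathcal M$ is bounded on $L^2$, the last term can be absorbed after integration if $\nu$ is small. It remains to estimate
$$\Omega=\int_\eta^\infty\min\Big\{1,\ \inf_{0<h\le x/2}\Big(\Delta_h^2+\frac\kappa{hx}\Big)\Big\}dx .$$

On a dyadic band $[X,2X]$ let $\delta_X=p(3X)-p(X/2)$. A constant $h\le X/2$ gives at most $2h\delta_X^2+\kappa/h$. With $h=\min(X/2,\sqrt\kappa/\delta_X)$ this is at most $3\sqrt\kappa\,\delta_X+2\kappa/X$. Since $\sum_X\delta_X\le3$, we get $\Omega\le C\sqrt\kappa$.

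For fixed $p$, the sum of $\delta_X$ over the bands outside a large compact interval of $(0,\infty)$ is arbitrarily small. Split that compact interval into finitely many open pieces on which $p$ varies by at most $\nu$. On each piece take $h=\sqrt{\kappa/\nu}$, or half the distance to the nearest endpoint if that is smaller. Then $\int\Delta_h^2\le2\sqrt{\kappa\nu}$. The other term contributes $O(\sqrt{\kappa\nu})+O_\nu(\kappa\log\kappa^{-1})$. Let $\kappa\to0$, then $\nu\to0$, and then enlarge the compact interval. This gives $\Omega\le C\kappa/\eta+o(\sqrt\kappa)$. ∎

**Lemma 7.** In any translation-invariant pair model with $v_e\ge d_e^{-2\sigma}/2$ and any background path $y$,
$$\int_0^\beta\mathbb E_x(q_B-q)^2dx\le C|B|^{-\theta}.$$
For $y=0$ this is Eq. (2).

*Proof.* Let $j'=\min(2j,L)$, $\lambda=j'^{-\alpha}/2$ and $\xi'=\xi+\lambda(Q_j-Q_{j'})/2$. Concavity gives
$$\frac\lambda4\int\mathbb E_x(Q_j-Q_{j'})\,dx\le\Psi(\xi,y)-\Psi(\xi',y).$$
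Let $\phi(u)$ be the minimum of $\Phi_{u\lambda Q_j/2}$ built from $\xi'$. Then $\phi(0)=\Psi(\xi',y)$, while $\phi(1)\ge\Psi(\xi,y)$ by Eq. (14) applied to $\xi$. The function $\phi$ is Lipschitz. Differentiating at a minimizer and using Eq. (18) gives $\phi'(u)\le C\lambda(u\lambda j)^{-1/2}$. The integral is therefore at most $Cj^{-\theta}$. Sum over successive doublings of $j$. ∎

### C. Cutting the ring

From now on $\xi$ is the kernel of the physical model and $\Psi_0=\Psi(\xi,0)$. For both distances, the variance $v(d)$ is decreasing and convex up to $D=\lfloor L/2\rfloor$. As in Ref. [11], telescoping gives $\xi=\frac12\sum_jw_jQ_j$ up to a constant, where
$$w_j=j^2[v(j-1)-2v(j)+v(j+1)]\asymp j^{-2\sigma}\qquad(2\le j<D).$$
The only other weights are $w_D=D^2[v(D-1)-v(D)]$ and $w_L=Lv(D)$, both $O(L^{-\alpha})$.

For $L\ge16r$, divide the ring into arcs of length between $r$ and $2r$. Let $\zeta_r$ collect the windows of this decomposition that are not contained in one arc. Removing them makes the arcs independent. Their loads satisfy $\bar t\asymp r^{-\alpha}$, and $\sum t_i\le Cr^{2\theta}$ on each arc.

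**Lemma 8.** For every $\gamma\in(0,1)$ there are $c_1,c_2>0$ with the following property. Let $a<\beta$ be a grid point in $[c_1r^{-\theta}/2,\,c_1r^{-\theta}]$. Let $p$ be a path with values in $[0,1]$ that equals some $q_0\ge\gamma$ on $[0,a)$. Then
$$\Phi_{\zeta_r}(p)\ge\Psi_0+c_2r^{-\sigma}.$$

*Proof.* We follow Lemma 8 of Ref. [11]. Since $a\bar t\asymp r^{-\sigma}$, by Eq. (14) it suffices to find a path that lowers $\Phi_{\zeta_r}$ by $ca\bar t$.

On one arc, at fixed couplings, regard $F_0$ as a function $f$ of the variables $g_{i,0}$. It is even, and $\partial_if=\sqrt{t_iq_0}\,m_i$ with $|m_i|\le1$. Let $R=\Gamma_t(0)$ be the $t_i$-weighted mean of $\mathbb Em_i^2$. Let $R'$ be the same mean after the linear Hermite component of $m_i$ is removed.

That component is Gaussian, whereas $m_i$ is bounded by $1$. Jensen's inequality therefore gives $R'\ge\varphi(R-R')$, where $\varphi(u)=\mathbb E(\sqrt u\,|g|-1)_+^2$ is convex and increasing. Hence $R\ge\gamma/2$ implies
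$$R'\ge R_*:=\min\{\gamma/4,\varphi(\gamma/4)\}.$$

If $|R-q_0|\ge R_*/4$, replace $p$ by $\Gamma_t$. By Eq. (16) this gains at least $a\bar tR_*^2/64$.

Otherwise set $p$ to zero on $[0,a)$. The change in $\Phi_{\zeta_r}$ is
$$\frac1{aL}\sum_{\rm arcs}\mathbb E\log\mathbb E_{g_0}e^{a(f-\mathbb E_{g_0}f)}-\frac{a\bar tq_0^2}4 .$$
Only even Hermite degrees occur in $f$, so $L^{-1}\sum\mathbb E\,{\rm Var}_{g_0}f\le q_0\bar t\,(R/2-R'/4)$. The squared Lipschitz constant of $f$ is at most $\sum t_i\le Cr^{2\theta}$. Expand the exponential and bound the remainder by Gaussian concentration. The change is at most
$$\tfrac14a\bar tq_0(R-q_0-R'/2)+Cc_1a\bar t\le a\bar t\,(-\gamma R_*/16+Cc_1).$$
Choose $c_1$ small. ∎

### D. Proof of Proposition 3

Take $\beta=L$. For a large constant $N$, let $\zeta_0=Nq^2/2L$ and let $\tilde p$ minimize $\Phi_{\zeta_0}$. In this system $\Gamma=\tilde p$. Equation (18) and Lemma 7 give
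$$\int_0^\beta\mathbb E_x(q-\tilde p)^2dx\le CN^{-1/2},\qquad\int_0^\beta(1-\tilde p^2)\,dx\le C . \tag{22}$$
Comparison with the constant path $1$ gives $\Phi_{\zeta_0}(\tilde p)\le\Psi_0+\sqrt{N/L}$.

*Claim.* For each $\gamma\in(0,1)$ there are arbitrarily large $N$ such that $\tilde p(N^{-1/4})\le\gamma$ for all large $L$.

Suppose not. Then $\tilde p(N^{-1/4})>\gamma$ along a sequence with $N\to\infty$, where $L$ may grow as fast as we like. By Eq. (22), $1-\tilde p(x)\le C/x$. Helly's theorem gives a subsequence along which $\|\tilde p-p\|\to0$, for a nondecreasing $p$ with $p(0^+)\ge\gamma$.

Choose a large integer $K$, then a large $r$, and then go far along the subsequence. Put $\ell=Kr$, $\lambda=\ell^{-\alpha}/2$ and $\zeta=\lambda Q_\ell/2$. Take $a$ as in Lemma 8. Let $\hat p$ equal $p(0^+)$ on $[0,a)$ and $p(x_k)$ on the later cells. Since $a[p(a)-p(0^+)]^2=o(r^{-\theta})$, we may assume $\|\hat p-p\|^2\le\ell^{-\theta}$.

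Apply Eq. (15) in the system $(\zeta_0,\tilde p)$, together with Lemma 7 and Eq. (22):
$$\Phi_\zeta(\hat p)\le\Psi_0+C\lambda\ell^{-\theta}.$$
Let $p'$ minimize $\Phi_\zeta+\lambda\|\cdot-\hat p\|^2/4$. By Eq. (14), $\|p'-\hat p\|^2\le C\ell^{-\theta}$. The system $(\zeta,p')$ is $\lambda/2$-stable and has $\Gamma=2p'-\hat p$. Hence
$$\|\Gamma-p\|^2\le CK^{-\theta}r^{-\theta},\qquad\Phi_\zeta(p')\le\Psi_0+CK^{-\sigma}r^{-\sigma}.$$

Now use Lemma 6 in this system. For $|B|=j$ put $u_j=\min(1,j/r)$, and take
$$A=K^{\theta/2},\qquad\kappa_j=\frac2{\lambda ru_j}=\frac{4K^\alpha r^{-2\theta}}{u_j}.$$
The assumption $\sigma<2/3$ is exactly $\alpha<\theta$. Equation (17) gives
$$V_B(\hat p)\le Cr^{-\theta}u_j^{-1/2}\big[K^{(\alpha-\theta)/4}+K^{\alpha/2}e(\kappa_j)\big].$$

A fraction at most $u_j$ of the windows of size $j$ belongs to $\zeta_r$. Since $\sigma<3/4$, we have $\sum_jw_ju_j^{1/2}\le Cr^{-\alpha}$, and the terms with $j<\nu r$ contribute at most $C\nu^{3/2-2\sigma}r^{-\alpha}$. For the other terms, $e(\kappa_j)\to0$ uniformly as $r\to\infty$. Equation (15) therefore yields
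$$\Phi_{\zeta_r}(\hat p)\le\Psi_0+C\big[K^{(\alpha-\theta)/4}+o(1)\big]r^{-\sigma},$$
where $C$ does not depend on $K$, and $o(1)$ refers to $r\to\infty$ at fixed $K$. For large $K$ this contradicts Lemma 8. The claim follows.

Fix such an $N$. Write $H=H_0+G$, where $G$ has kernel $\zeta_0$. Draw $s$ from the system $(\zeta_0,\tilde p)$ built on $H_0$, independently of $G$. We bound its energy and its overlap with $s^0$.

Jensen's inequality at each level gives, under the sampling law,
$$\mathbb EM(H_0)\le\mathbb EF_0\le\mathbb EF_{n-1}\le\mathbb E[H_0(s)+h\cdot s]+\log2 .$$
Integration by parts and Eq. (22) give
$$\mathbb E[h\cdot s]=N\int_0^\beta\big[\tilde p(\beta^-)-\tilde p(x)^2\big]dx\le CN .$$
Concavity gives $\mathbb EM(H)\le\mathbb EM(H_0)+CN$, and $\mathbb EG(s)=0$. Thus $\mathbb E\,\mathcal E(s)\le CN$.

By the claim and Eq. (22), some $x\le N^{-1/4}$ has $\mathbb E_xq^2\le\gamma^2+CN^{-1/4}$. Given $\mathcal F_x$, the configurations $s$ and $s^0$ are independent. Bounding the operator norm of $\mathbb E[ss^{\mathsf T}|\mathcal F_x]$ by its Frobenius norm gives $\mathbb E\,q(s,s^0)^2\le(\mathbb E_xq^2)^{1/2}$. Therefore
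$$\mathbb E\big[\mathcal E(s)+\Lambda q(s)^2\big]\le CN+\Lambda\big(\gamma^2+CN^{-1/4}\big)^{1/2}.$$
Taking $\gamma$ small, then $N$ large, and then $\Lambda$ large proves Proposition 3. ∎

## V. Conclusions

For $1/2<\sigma<1$, every large excitation of the power-law chain with energy below $cL^{2-2\sigma}$ has $d_s=d$. At $\sigma=0.75$ this replaces the estimate $0\le d-d_s\lesssim0.05$ by an exact value. A large excitation with a fractal surface costs at least $cL^{1/2}$ there, against $L^{1/4}$ in the droplet picture and $O(1)$ in the TNT picture.

For $1/2<\sigma<2/3$, a perturbation of strength $\epsilon$ produces a nearly orthogonal, space-filling excitation with probability at least $c\epsilon$. Both zero-temperature averages of Ref. [5] then stay bounded away from zero, as RSB predicts.

Two questions remain open. We have not removed the logarithm in Theorem 1. Theorem 2 does not reach $\sigma=0.75$, because its last step needs $\alpha<\theta$. So for $\sigma\ge2/3$ we determine the geometry of the excitations with $|q|\le1/2$, but not how often they occur. All the proofs use the long-range couplings, and none applies to short-range models.

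## References

1. M. Mézard, G. Parisi and M. A. Virasoro, *Spin Glass Theory and Beyond* (World Scientific, 1987).
2. D. S. Fisher and D. A. Huse, Phys. Rev. B **38**, 386 (1988).
3. F. Krzakala and O. C. Martin, Phys. Rev. Lett. **85**, 3013 (2000).
4. M. Palassini and A. P. Young, Phys. Rev. Lett. **85**, 3017 (2000).
5. H. G. Katzgraber and A. P. Young, *Geometry of large-scale low-energy excitations in the one-dimensional Ising spin glass with power-law interactions*, arXiv:cond-mat/0307583.
6. G. Kotliar, P. W. Anderson and D. L. Stein, Phys. Rev. B **27**, 602 (1983).
7. C. Monthus, *Chaos properties of the one-dimensional long-range Ising spin-glass*, arXiv:1310.2815.
8. W. Wang, M. A. Moore and H. G. Katzgraber, *The fractal dimension of interfaces in Edwards-Anderson and long-range Ising spin glasses*, arXiv:1703.08679.
9. B. Vedula, M. A. Moore and A. Sharma, *Nature of spin glass order in physical dimensions*, arXiv:2410.19069.
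10. P. M. Aronow and P. Lopatto, *Quantitative Parisi formulas and fluctuations in the Sherrington-Kirkpatrick model*, arXiv:2609.09103.
11. S. Franz, *Phase transitions in 1D spin glass models with power law interactions with and without a random field*, arXiv:2612.43423.
12. S. Franz, G. Parisi and F. Ricci-Tersenghi, *Replica symmetry breaking in long-range spin glasses: the Dyson hierarchical model and the one-dimensional ring, with and without a random field*, arXiv:2612.47081.
13. A. Auffinger and W.-K. Chen, Probab. Theory Relat. Fields **161**, 817 (2015).
14. F. Guerra, Commun. Math. Phys. **233**, 1 (2003).
15. H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).
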